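# The Antipode of a Weak Multiplier Hopf Algebra

Claude

*Autonomous unpublished manuscript*

### All or nothing

**Abstract**

The antipode $S$ of a weak multiplier Hopf algebra $(A,\Delta)$ is only known to map $A$ into the multiplier algebra $M(A)$. Van Daele and Wang asked for examples where $S$ really leaves $A$, and for examples where the coproduct is not regular. We prove that *these two problems are the same*.

More precisely, every weak multiplier Hopf algebra splits as $A=A'\oplus A''$. On $A'$ the coproduct is regular and $S(A')\subseteq A'$. For $a\in A''$ and $b\in A$, the multipliers
$$S(a),\qquad \Delta(a)(b\otimes 1),\qquad (1\otimes b)\Delta(a)$$
belong to $A$, respectively $A\otimes A$, *only when they are zero*. For a multiplier Hopf algebra one summand vanishes, so a single non-zero value decides the matter.

It follows that *a weak multiplier Hopf algebra is regular if and only if its antipode is bijective on $M(A)$*, with no assumption on the range of $S$. We also prove that $S(A)\subseteq A$ for every multiplier Hopf algebra with a non-zero central element or with a positive basis. We do not decide whether $A''$ can be non-zero.

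## 0. Introduction

Let $(A,\Delta)$ be a weak multiplier Hopf algebra as in [VD-W1]. There are four canonical maps from $A\otimes A$ to $M(A\otimes A)$:
$$T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(c\otimes a)=(c\otimes 1)\Delta(a),$$
$$T_3(a\otimes b)=(1\otimes b)\Delta(a),\qquad T_4(c\otimes a)=\Delta(a)(c\otimes 1).$$
The axioms require that $T_1$ and $T_2$ have range in $A\otimes A$. When this also holds for $T_3$ and $T_4$, the *coproduct* is called regular. Regularity of the *pair* $(A,\Delta)$ is stronger. By Theorem 4.10 of [VD-W1], it means that the antipode maps $A$ bijectively onto $A$.

Takeuchi's Hopf algebras with a non-bijective antipode [T] are not regular, but their coproduct is regular and their antipode stays in the algebra. Section 5 of [VD-W1] asks whether either of these two properties can fail. This is unknown even for the multiplier Hopf algebras of [VD1]. The problem of finding such examples is raised again in [VD3] and [VD4].

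We prove that the two properties are equivalent and that they cannot fail just a little. For a non-zero multiplier Hopf algebra, each of the following is enough to give both:

- the range of $S$ contains one non-zero element of $A$;
- the range of $T_3$ or of $T_4$ contains one non-zero element of $A\otimes A$.

The closest earlier results are the following. In [VD4], regularity is obtained when $T_1$ and $T_4$ are both *bijections* of $A\otimes A$. In [VD5], it is observed that the antipode constructed from faithful integrals maps into $A$ when the coproduct is regular. Weak multiplier bialgebras with a regular coproduct and an antipode $S:A\to M(A)$ are studied in [B-G-L]. We need neither integrals nor bijectivity of $T_3$ or $T_4$.

This is *not a complete solution* of the problem in [VD-W1]. We have neither constructed an example with $A''\neq0$ nor excluded one.

*Content of the paper*

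In *Section 1* we collect the formulas we need, as well as a finiteness property of the canonical idempotent. In *Section 2* we study the elements on which the coproduct is regular and show that the two problems coincide. *Section 3* contains the decomposition theorem and the characterization of regularity. In *Section 4* we settle the problem for several classes. We conclude in *Section 5*.

*Conventions, basic notions and references*

Algebras are over $\mathbb C$. The product of two subspaces is the span of the products of their elements. We write $\iota$ for the identity map, $\sigma$ for the flip and $m$ for multiplication. Extensions of maps to multiplier algebras keep their names. We put $E=\Delta(1)$ and $\Delta^{(2)}=(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. A multiplier Hopf algebra is the case $E=1\otimes1$.

Passing to $(A^{\rm op},\Delta^{\rm cop})$ preserves the axioms and the antipode. Up to flips, it interchanges $T_1$ with $T_2$ and $T_3$ with $T_4$. This is what we mean by *symmetry*.

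## 1. Preliminaries

Throughout, $(A,\Delta)$ is a weak multiplier Hopf algebra in the sense of Definition 1.14 of [VD-W1].

*The antipode*

The algebra $A$ has local units [VD-W2, Proposition 2.21]. The following facts are in Sections 2 and 3 of [VD-W1]; see also Section 1 of [VD-W2].

The antipode is an anti-homomorphism with $S(A)A=A=AS(A)$, so it extends to $M(A)$. The maps
$$R_1(a\otimes b)=\sum a_{(1)}\otimes S(a_{(2)})b,\qquad R_2(c\otimes a)=\sum cS(a_{(1)})\otimes a_{(2)}$$
have range in $A\otimes A$ and are generalized inverses of $T_1$ and $T_2$. The first formula is read after multiplying with $c\otimes 1$ from the left. We have $T_1R_1(w)=Ew$, and $R_1$ commutes with right multiplication in the second factor.

The source and target maps are $\varepsilon_s(a)=\sum S(a_{(1)})a_{(2)}$ and $\varepsilon_t(a)=\sum a_{(1)}S(a_{(2)})$. For $a,b,c\in A$ we have
$$S(a)b=m(\varepsilon_s\otimes\iota)R_1(a\otimes b),\qquad ca=m(\iota\otimes\varepsilon_s)T_2(c\otimes a),\tag{1.1}$$
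$$\Delta(c)(a\otimes1)=\sum\Delta(ca_{(1)})(1\otimes S(a_{(2)})),\tag{1.2}$$
$$\Delta(S(a))=E\,\big(\sigma(S\otimes S)\Delta(a)\big)=\big(\sigma(S\otimes S)\Delta(a)\big)\,E.\tag{1.3}$$
The sum in (1.2) is finite because $(c\otimes1)\Delta(a)\in A\otimes A$.

**1.1 Notation** The *legs* of $a\in A$ are the smallest subspaces $V(a)$ and $W(a)$ of $A$ with
$$\Delta(a)(1\otimes A)\subseteq V(a)\otimes A,\qquad (A\otimes1)\Delta(a)\subseteq A\otimes W(a).$$
A subspace is *stable* if it contains both legs of each of its elements. $\square$

**1.2 Lemma** For $a,b\in A$ we have
$$\Delta(a)(1\otimes b)\in V(a)\otimes W(a)b,\qquad (b\otimes1)\Delta(a)\in bV(a)\otimes W(a).$$
Moreover $V(ab)\subseteq V(a)V(b)$ and $W(ab)\subseteq W(a)W(b)$.

**Proof:** For a suitable local unit $e$,
$$\Delta(a)(1\otimes b)=((e\otimes1)\Delta(a))(1\otimes b)\in A\otimes W(a)b.$$
This gives the first statement. Further,
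$$\Delta(ab)(1\otimes A)\subseteq\Delta(a)(V(b)\otimes A)\subseteq V(a)V(b)\otimes A.$$
The other two statements follow by symmetry. $\square$

*The source and target algebras*

Let $B=\varepsilon_s(A)$ and $C=\varepsilon_t(A)$. In Section 2 of [VD-W2] it is shown, without assuming regularity, that $E$ is a separability idempotent in the sense of [VD2]. We use this in the following form.

The algebras $B$ and $C$ have local units and $BA=AB=CA=AC=A$. Hence $M(B)$ and $M(C)$ sit in $M(A)$. We have $S(B)\subseteq M(C)$ and $S(C)\subseteq M(B)$. The idempotent $E$ lies in $M(B\otimes C)$, and its legs are $B$ and $C$. For $y\in B$ and $x\in C$, the elements $(y\otimes1)E$ and $E(1\otimes x)$ lie in $B\otimes C$. In particular, $yB$ and $Cx$ are finite-dimensional. Finally,
$$E(y\otimes1)=E(1\otimes S(y)),\qquad (1\otimes x)E=(S(x)\otimes1)E,\tag{1.4}$$
$$m(S\otimes\iota)E=1=m(\iota\otimes S)E,\tag{1.5}$$
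$$\Delta(y)=E(1\otimes y)=(1\otimes y)E,\qquad \Delta(x)=E(x\otimes1)=(x\otimes1)E.\tag{1.6}$$
For these formulas, see also Lemmas A.5, A.3 and 3.3 of [VD-W1].

We need one more property. It is trivial for a multiplier Hopf algebra, where $B=C=\mathbb C1$.

**1.3 Lemma** The algebras $B$ and $C$ are direct sums of matrix algebras. For all $a\in A$ we have $E(a\otimes1)\in A\otimes C$ and $(1\otimes a)E\in B\otimes A$.

**Proof:** All modules in this proof, other than $B$ itself, are unital and finite-dimensional. Let $M$ be a right $B$-module and $N$ a left $C$-module. Write $M^\sharp$ for $M$ with the left $C$-action $x\cdot v=vS(x)$. Write $N^\sharp$ for $N$ with the right $B$-action $n\cdot y=S(y)n$. These are unital by (1.5).

With $E=\sum E^1\otimes E^2$, define operators $P$ on $\operatorname{Hom}(M,N)$ and $P'$ on $\operatorname{Hom}(N,M)$ by
$$(P\varphi)(v)=\sum E^2\varphi(vE^1),\qquad (P'\psi)(n)=\sum\psi(E^2n)E^1.$$
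The sums become finite after inserting local units that act as the identity on $M$ and $N$. By (1.4) and (1.5), $P$ is a projection onto $\operatorname{Hom}_C(M^\sharp,N)$ and $P'$ is a projection onto $\operatorname{Hom}_B(N^\sharp,M)$. Since $P'$ is natural in $M$, the functor $\operatorname{Hom}_B(N^\sharp,\,\cdot\,)$ is exact. Moreover, $P$ and $P'$ are transposes of each other for the trace pairing.

Now let $M$ be simple and let $N$ be a simple quotient of $M^\sharp$. Then $P\neq0$, so $P'\neq0$, and there is a surjection $N^\sharp\to M$. It is bijective because $\dim N\le\dim M$. Hence every simple module is projective among the finite-dimensional modules, and all these modules are semisimple.

So $B=\sum_y yB$ is semisimple as a right module. Its homogeneous components are ideals that annihilate each other. As $B$ is non-degenerate, each of them acts faithfully on the corresponding simple module. It is therefore a matrix algebra.

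For $y\in B$, choose a central idempotent $r\in B$ with $ry=y$. Then
$$E(y\otimes1)=(r\otimes1)E(y\otimes1)\in B\otimes C.$$
Since $A=BA$, we get $E(a\otimes1)\in A\otimes C$. The rest follows by symmetry. $\square$

## 2. Regular coproducts and the range of the antipode

**2.1 Definition** Call $a\in A$ *tame* if $\Delta(a)(b\otimes1)$ and $(1\otimes b)\Delta(a)$ belong to $A\otimes A$ for all $b\in A$. Denote the space of tame elements by $A_0$. $\square$

Thus the coproduct is regular precisely when $A_0=A$.

**2.2 Lemma** The space $A_0$ is stable.

**Proof:** Take $a\in A_0$ and $b\in A$. Write $\Delta(a)(1\otimes b)=\sum_i x_i\otimes y_i$ with the $y_i$ linearly independent. We show that each $x_i$ is tame. For $c\in A$, coassociativity gives
$$\sum_i\Delta(x_i)(c\otimes1)\otimes y_i=(\iota\otimes\Delta)\big(\Delta(a)(c\otimes1)\big)(1\otimes1\otimes b).$$
This lies in $A\otimes A\otimes A$. Hence $\Delta(x_i)(c\otimes1)\in A\otimes A$.

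Next choose $e\in A$ with $ey_i=y_i$ for all $i$. The range of $T_2$ is $(A\otimes A)E$, so we can write $(c\otimes e)E=\sum_j(p_j\otimes1)\Delta(q_j)$. Then
$$\begin{aligned}
\sum_i(1\otimes c)\Delta(x_i)\otimes y_i&=(1\otimes c\otimes e)\,\Delta^{(2)}(a)\,(1\otimes1\otimes b)\\
&=\sum_j(1\otimes p_j\otimes1)\,(\iota\otimes\Delta)\big((1\otimes q_j)\Delta(a)\big)\,(1\otimes1\otimes b).
\end{aligned}$$
This also lies in $A\otimes A\otimes A$. Hence $(1\otimes c)\Delta(x_i)\in A\otimes A$.

So $V(a)\subseteq A_0$, and $W(a)\subseteq A_0$ by symmetry. $\square$

**2.3 Proposition** We have $S(AA_0A)\subseteq A$.

**Proof:** i) Take $p\in A_0$ and $c\in A$, and write $\Delta(p)(c\otimes1)=\sum_j r_j\otimes s_j$. For every $d\in A$,
$$S(c)\varepsilon_s(p)d=\sum S(p_{(1)}c)p_{(2)}d=\sum_jS(r_j)s_jd.$$
Therefore $S(c)\varepsilon_s(p)=\sum_jS(r_j)s_j\in A$.

ii) Take $a\in A_0$ and $b\in A$, and write $(1\otimes b)\Delta(a)=\sum_ip_i\otimes q_i$. This element is unchanged by right multiplication with $1\otimes e$ for a local unit $e$. So we may take $p_i\in V(a)$, and then $p_i\in A_0$ by Lemma 2.2. For $d\in A$ we have
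$$R_1(a\otimes S(b)d)=\sum_ip_i\otimes S(q_i)d.$$
Indeed, after multiplying with $f\otimes1$ from the left, where $f\in A$, both sides equal $\sum fa_{(1)}\otimes S(ba_{(2)})d$. Now (1.1) gives
$$S(ba)=S(a)S(b)=\sum_i\varepsilon_s(p_i)S(q_i).$$

iii) Combining the two steps, we find
$$S(bac)=\sum_i\big(S(c)\varepsilon_s(p_i)\big)S(q_i)\in AS(A)=A.\qquad\square$$

**2.4 Theorem** For any weak multiplier Hopf algebra the following are equivalent:

i) $S(A)\subseteq A$;

ii) the coproduct is regular;

iii) the tame elements generate $A$ as an ideal.

**Proof:** Assume i). The right hand side of (1.2) is then in the range of $T_1$, so $T_4$ has range in $A\otimes A$. By symmetry, so has $T_3$. This gives ii). Clearly ii) implies iii), and iii) implies i) by Proposition 2.3. $\square$

## 3. The decomposition theorem

*How to find tame elements*

**3.1 Lemma** We have $BS(A)\cap A\subseteq A_0$ and $S(M(A))\cap A\subseteq A_0$. Moreover $S(M(A))\cap A=S(A)\cap A$.

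**Proof:** Let $\widetilde A$ be the set of all $z\in M(A)$ such that, for all $c\in A$,
$$\Delta(z)(c\otimes1)\in A\otimes M(A)\qquad\text{and}\qquad(1\otimes c)\Delta(z)\in M(A)\otimes A.$$
It is a subalgebra of $M(A)$, since $\Delta$ is a homomorphism. It contains $B$ by (1.6) and Lemma 1.3.

If $z\in\widetilde A\cap A$, there is a local unit $e$ with
$$\Delta(z)(c\otimes1)=(e\otimes1)\Delta(z)(c\otimes1),$$
and this lies in $A\otimes A$. Together with the symmetric statement, this gives $\widetilde A\cap A=A_0$.

We claim that $S(A)\subseteq\widetilde A$. Write $R_1(a\otimes c)=\sum_ip_i\otimes q_i$. For $d\in A$,
$$\big(\sigma(S\otimes S)\Delta(a)\big)(c\otimes S(d))=\sum S(a_{(2)})c\otimes S(da_{(1)})=\sum_iq_i\otimes S(p_i)S(d).$$
We can cancel $S(d)$ because $S(A)A=A$. By (1.3) and Lemma 1.3,
$$\Delta(S(a))(c\otimes1)=\sum_iE(q_i\otimes S(p_i))\in A\otimes M(A).$$
The other condition follows by symmetry, and the claim is proven. Hence both $BS(A)\cap A$ and $S(A)\cap A$ are contained in $A_0$.

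Finally, suppose that $z\in M(A)$ and $S(z)\in A$. Since $A=AS(A)$ and $A$ has local units, there is $e\in A$ with $S(z)=S(z)S(e)=S(ez)$. So $S(z)\in S(A)$. $\square$

**3.2 Proposition** We have
$$\operatorname{Ran}(T_4)\cap(A\otimes A)\subseteq A\otimes AA_0\qquad\text{and}\qquad\operatorname{Ran}(T_3)\cap(A\otimes A)\subseteq A_0A\otimes A.$$

**Proof:** Let $w\in A\otimes A$ be in the range of $T_4$. By (1.2) we can write
$$w=\sum_i\Delta(p_i)(1\otimes S(q_i))$$
with finitely many $p_i,q_i\in A$. For every $b\in A$ we then have
$$R_1(w)(1\otimes b)=\sum_iR_1T_1(p_i\otimes S(q_i)b).$$
Choose $e\in A$ with $(e\otimes1)R_1(w)=R_1(w)$. Multiply with $e\otimes1$, use coassociativity and cancel $b$. This gives the finite sum
$$R_1(w)=\sum_i\sum ep_{i(1)}\otimes\varepsilon_s(p_{i(2)})S(q_i).$$
So $R_1(w)$ lies both in $A\otimes A$ and in $A\otimes BS(A)$. By Lemma 3.1 it lies in $A\otimes A_0$. Therefore
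$$w=Ew=T_1R_1(w)\in A\otimes AA_0.$$
The second inclusion follows by symmetry. $\square$

*Stable ideals*

**3.3 Proposition** Let $I$ be a stable two-sided ideal of $A$. Then $S(I)A\subseteq I$. There is a central idempotent $p\in M(A)$, belonging to $M(B)\cap M(C)$, with $I=pA$. The ideal $(1-p)A$ is also stable.

**Proof:** Because of the local units, $I=AIA$, and so $I$ is an ideal of $M(A)$. By Lemma 1.2, $\varepsilon_s(I)A\subseteq I$. Inserting a local unit on the right, we also get $A\varepsilon_s(I)\subseteq I$.

For $a\in I$ and $b\in A$, a suitable local unit $e$ gives
$$R_1(a\otimes b)=(e\otimes1)R_1(a\otimes b)\in eV(a)\otimes A\subseteq I\otimes A.$$
So the first formula in (1.1) shows that $S(I)A\subseteq I$. The second one shows that $I\subseteq A\varepsilon_s(I)$.

Consequently $I=AB\varepsilon_s(I)B$. By Lemma 1.3, the ideal $B\varepsilon_s(I)B$ of $B$ equals $Bp$ for a central idempotent $p$ of $M(B)$. Hence $I=Ap$. By symmetry, $I=qA$ for a central idempotent $q$ of $M(C)$.

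From $Aq\subseteq AqA=Ap$ we get $qp=q$. From $pA\subseteq ApA=qA$ we get $qp=p$. So $p=q$. Then $pA=Ap$, which gives $pa=pap=ap$ for all $a\in A$.

Finally, let $a\in(1-p)A$. For $y\in pB$ we have $ay=0$, so $\Delta(a)(1\otimes y)=0$ by (1.6). Hence $W(a)pB=0$, that is, $W(a)\subseteq(1-p)A$. By symmetry the same holds for $V(a)$. $\square$

*The main result*

**3.4 Theorem** Every weak multiplier Hopf algebra is a direct sum $A=A'\oplus A''$ of two stable ideals with the following properties.

i) $A'$ is the space of tame elements, and $S(A')\subseteq A'$.

ii) $S(M(A))\cap A\subseteq A'$.

iii) Let $a\in A''$ and $b\in A$. If $S(a)$ belongs to $A$, it is zero. If $\Delta(a)(b\otimes1)$ or $(1\otimes b)\Delta(a)$ belongs to $A\otimes A$, it is zero.

For a multiplier Hopf algebra, either $A=A'$ or $A=A''$.

**Proof:** Put $A'=AA_0A$. This ideal is stable by Lemmas 1.2 and 2.2. By Proposition 3.3 we have $A'=pA$, and $A''=(1-p)A$ is stable as well.

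i) Proposition 2.3 gives $S(A')\subseteq A$. As $S(A')A\subseteq A'$, it follows that $S(A')\subseteq A'$.

We already know that $A_0\subseteq A'$. Conversely, take $a\in A'$ and $b\in A$. Since $V(a)\subseteq Ap$,
$$\Delta(a)(b\otimes1)=\Delta(a)(pb\otimes1).$$
Apply (1.2) to the right hand side. The leg $W(pb)$ lies in $A'$, so $S$ maps it into $A$. Hence $\Delta(a)(b\otimes1)\in A\otimes A$. By symmetry, $a$ is tame.

ii) This is Lemma 3.1.

iii) We have $S(a)A\subseteq A''$ by Proposition 3.3. If $S(a)\in A$, then $S(a)\in A''$. By ii), also $S(a)\in A'$, and so $S(a)=0$.

Suppose that $w=\Delta(a)(b\otimes1)\in A\otimes A$. Inserting a local unit on the left in the first factor, we see that $w\in A\otimes W(a)\subseteq A\otimes A''$. By Proposition 3.2, also $w\in A\otimes A'$. Hence $w=0$. The last case follows by symmetry.

For a multiplier Hopf algebra we have $M(B)=\mathbb C1$, so $p$ is $0$ or $1$. $\square$

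**3.5 Corollary** For a non-zero multiplier Hopf algebra the following are equivalent:

i) $S(A)\subseteq A$;

ii) the coproduct is regular;

iii) $S(M(A))$ contains a non-zero element of $A$;

iv) the range of $T_3$ or of $T_4$ contains a non-zero element of $A\otimes A$.

**Proof:** Conditions i) and ii) are equivalent by Theorem 2.4, and they clearly imply iii) and iv). By Lemma 3.1 and Proposition 3.2, each of iii) and iv) gives $A'\neq0$. Then $A=A'$. $\square$

We can now remove the condition on the range from Theorem 4.10 of [VD-W1].

**3.6 Theorem** A weak multiplier Hopf algebra is regular if and only if the extension of its antipode to $M(A)$ is bijective.

**Proof:** In the regular case, $S$ is an anti-automorphism of $A$, and so its extension is bijective.

Conversely, assume that the extension is bijective. Then $A\subseteq S(M(A))$. By Theorem 3.4 we get $A=A'$ and $S(A)\subseteq A$. By Lemma 3.1 we also get $A\subseteq S(A)$. So $S$ restricts to a bijection of $A$, and Theorem 4.10 of [VD-W1] applies. $\square$

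This resembles the theorem of Ellis [E] that inversion is automatically continuous in a group with a locally compact topology and a continuous product. The proofs are unrelated.

## 4. Classes for which the antipode stays in the algebra

*Powers of the antipode*

**4.1 Proposition** Let $(A,\Delta)$ be a weak multiplier Hopf algebra. If $S^n(A)\subseteq A$ for some $n\ge1$, then $S(A)\subseteq A$. This applies in particular when a power of $S^2$ is inner in $M(A)$.

**Proof:** We have $S^n(A)A=A=AS^n(A)$ for all $n$. This follows by induction from
$$S^{n+1}(A)A=S^{n+1}(A)S(A)A=S(AS^n(A))A$$
and its symmetric version. By Theorem 3.4 ii), $S^n(A)\subseteq A'$. Hence $A=A'$. $\square$

*Central elements and cointegrals*

Call $(A,\Delta)$ *indecomposable* if $A$ is not a direct sum of two non-zero stable ideals. By Proposition 3.3, every multiplier Hopf algebra is indecomposable.

**4.2 Theorem** Let $(A,\Delta)$ be an indecomposable weak multiplier Hopf algebra. Assume that $Az\subseteq fA$ for some $z,f\in A$ with $z\ne0$. Then $S(A)\subseteq A$ and the coproduct is regular.

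In particular, this holds if $A$ has a non-zero central element, a non-zero finite-dimensional left ideal, or a non-zero left cointegral.

**Proof:** Choose $e\in A$ with $ef=f$. For all $a,b\in A$, the element $\Delta(a)(z\otimes b)$ lies in $Az\otimes A$, so it is fixed by $e\otimes1$. Hence
$$\Delta(a)(z\otimes1)=(e\otimes1)\Delta(a)(z\otimes1)\in A\otimes A.$$
If $a\in A''$, this element is zero by Theorem 3.4. Applying $\iota\otimes\varepsilon$ gives $az=eaz=0$. So $A''z=0$, which means that $z\in A'$. Therefore $A'\neq0$ and $A=A'$.

If $z$ is central, take $f=z$. If $Az$ is finite-dimensional, take a local unit for it. A left cointegral $h$ satisfies $ah=\varepsilon_t(a)h$ for all $a$, so $Ah=Ch$. This space is finite-dimensional, because $h\in CA$ and each $Cx$ is finite-dimensional. $\square$

*Positive bases*

**4.3 Definition** Let $(x_i)$ be a basis of a multiplier Hopf algebra $A$, and let $A_+$ be the cone of its non-negative linear combinations. We call the basis *positive* if $A_+$ is closed under multiplication and there are elements $u_{kj}\in A_+$ such that, for all $b\in A$,
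$$\Delta(x_j)(1\otimes b)=\sum_kx_k\otimes u_{kj}b,\qquad(b\otimes1)\Delta(x_j)=\sum_kbx_k\otimes u_{kj},$$
where each sum has only finitely many non-zero terms. $\square$

So the product and the coproduct have non-negative structure constants. Nothing is assumed about the antipode.

**4.4 Theorem** If a multiplier Hopf algebra has a positive basis, then $S(A)\subseteq A$ and the coproduct is regular.

**Proof:** We may assume that $A\neq0$. Choose indices $i,j,n$ with $u_{ji}x_n\neq0$. Consider the sets
$$F=\{k\mid u_{ki}x_n\ne0\}\qquad\text{and}\qquad L=\{l\mid u_{ji}u_{ln}\ne0\}.$$
The set $F$ is finite. We will show that $L$ is finite too.

For a basis element $b$, coassociativity gives
$$(\iota\otimes\Delta)\big(\Delta(x_i)(1\otimes x_n)\big)(1\otimes1\otimes b)=\sum_{k,r,l}x_k\otimes u_{kr}x_l\otimes u_{ri}u_{ln}b,$$
with finitely many non-zero terms. On the left, only the $x_k$ with $k\in F$ occur in the first factor. On the right, all coefficients are non-negative, so nothing cancels. Hence every term with $k\notin F$ vanishes. Taking $r=j$ and letting $b$ vary, we find
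$$u_{kj}x_l=0\qquad\text{for all }k\notin F\text{ and }l\in L.$$

Put $w=\sum_{k\in F}R_1(x_k\otimes u_{kj})$. Here $R_1=T_1^{-1}$, so for $l\in L$,
$$x_j\otimes x_l=R_1T_1(x_j\otimes x_l)=w(1\otimes x_l).$$
Apply the coordinate functional of $x_j$ to the first factor. This gives one element $f\in A$ with $fx_l=x_l$ for all $l\in L$. Thus each $l\in L$ contributes a non-zero term to the finite sum
$$(f\otimes1)\Delta(x_n)=\sum_lfx_l\otimes u_{ln}.$$
So $L$ is finite.

It follows that
$$(1\otimes u_{ji})\Delta(x_n)=\sum_{l\in L}x_l\otimes u_{ji}u_{ln}\in A\otimes A.$$
This element is non-zero, because $\varepsilon\otimes\iota$ maps it to $u_{ji}x_n$. Now apply Corollary 3.5. $\square$

*Radical extensions*

**4.5 Proposition** Let $(A,\Delta)$ be a weak multiplier Hopf algebra. Let $J$ be an ideal that is contained in the Jacobson radical or satisfies $\bigcap_nJ^n=0$. Assume that for each $e\in A$ there is $f\in A$ with $A(S(e)-f)\subseteq J$. Then $S(A)\subseteq A$.

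**Proof:** Take $a\in A$. Choose $e$ with $ea=a$, and then $f$ as in the assumption. Choose $g\in A$ with $gS(a)f=S(a)f$. Put $z=(1-g)S(a)$ and $t=S(e)-f$. Then $zS(e)=z$ and $zf=0$, so $z=zt$.

For $b\in A$, let $w=bz$ and choose $h\in A$ with $wh=w$. Then $w=w(ht)$, where $ht\in J$. If $J$ is contained in the radical, $1-ht$ is invertible and $w=0$. In the other case, $w=w(ht)^n\in J^n$ for all $n$, and again $w=0$.

So $z=0$, and $S(a)=gS(a)\in A$. $\square$

The assumption holds when $A/J$ is a weak multiplier Hopf algebra with a regular coproduct and the quotient map intertwines the antipodes. This follows from Theorem 2.4.

## 5. Conclusions and further research

We have shown that a weak multiplier Hopf algebra has a regular coproduct exactly when its antipode takes values in the algebra. It is regular exactly when the antipode is bijective on the multiplier algebra. Any failure of $S(A)\subseteq A$ is confined to a direct summand $A''$, on which it is total.

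It remains open whether $A''$ can be non-zero. A multiplier Hopf algebra of this kind has zero centre, no non-zero cointegral and no positive basis. No non-zero element of it lies in the range of $S$. Every non-zero value of $T_3$ and $T_4$ lies outside $A\otimes A$. It is also not a nilpotent extension of a multiplier Hopf algebra with a regular coproduct.

For a proof that such algebras do not exist, Corollary 3.5 leaves one task: to find in each of them a single pair $a,b$ with $0\neq\Delta(a)(b\otimes1)\in A\otimes A$.

The noetherian case is a natural test. For Hopf algebras, Skryabin's conjecture [Sk] that the antipode is then bijective has been proven by Sciandra [Sc]. That proof uses finite-dimensional subcoalgebras, which are not available here.
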